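\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sm}{\setminus}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}
\title[Good operators and the weak local John condition]{Good elliptic operators under the weak local John condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an open set with interior corkscrews and an Ahlfors regular boundary, the $L^p$ Dirichlet problem for the Laplacian is solvable for some finite $p$ exactly when the boundary is uniformly rectifiable and the weak local John condition holds. We show that rectifiability can be dropped altogether if one may choose the operator. Every bounded open set of this type in $\R^n$, $n\ge3$, with the weak local John condition carries a scalar uniformly elliptic operator whose Dirichlet problem is solvable in $L^p$ for all $p>1$.
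\end{abstract}

\maketitle

\noindent{\bf Key words:} Elliptic measure, Dirichlet problem, weak local John condition, unrectifiable sets, flows in networks.

\medskip\noindent AMS classification 35J25, 31B05, 28A75, 42B37.

\tableofcontents

\section{Introduction}

The link between the shape of a boundary and the absolute continuity of its harmonic measure goes back to F. and M. Riesz \cite{RR}. It was carried to higher dimensions by Dahlberg \cite{Dah}, David and Jerison \cite{DJ}, Semmes \cite{Se} and many others, and for Ahlfors regular boundaries its quantitative form is now understood.

To describe it, let $\Omega\subset\R^n$ be a bounded open set, not necessarily connected. Set $E=\partial\Omega$, $d=n-1$, $\sigma=\mathcal H^d_{|E}$ and $\delta(X)=\dist(X,E)$. Assume that for $x\in E$ and $0<r\le\diam E$,
\begin{equation}\label{AR}
C_0^{-1}r^d\le\sigma(B(x,r))\le C_0r^d,
\end{equation}
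\begin{equation}\label{CS}
\Omega\cap B(x,r)\text{ contains a ball of radius }r/C_0.
\end{equation}
A \emph{carrot path} from $X\in\Omega$ to $x\in E$ is a rectifiable path in $\Omega\cup\{x\}$ such that, for each of its points $Z$, the part between $Z$ and $x$ has length at most $C_0\delta(Z)$. The \emph{weak local John condition} is the following:
\begin{equation}\label{WJ}
\begin{gathered}
\text{each $X\in\Omega$ is joined by carrot paths to all the points}\\
\text{of a Borel set $F_X\subset E$ with }\sigma(F_X)\ge C_0^{-1}\delta(X)^d.
\end{gathered}
\end{equation}
Azzam, Hofmann, Martell, Mourgoglou and Tolsa \cite{AHMMT} proved that, under \eqref{AR} and \eqref{CS}, the Dirichlet problem for the Laplacian is solvable in $L^p(\sigma)$ for some $p<\infty$ if and only if $E$ is uniformly rectifiable and \eqref{WJ} holds with some constant. In domains with Harnack chains, rectifiability plays the same role for operators whose coefficients satisfy a Carleson condition \cite{KP,HMMTZ}.

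David and Mayboroda \cite{DM} asked whether an unrectifiable boundary may nevertheless have a good operator of its own. They found one for the four corners Cantor set, in the scalar form
\begin{equation}\label{L}
L=-\dv a\nabla,\qquad C^{-1}\le a\le C,
\end{equation}
and raised the question of higher dimensions, where their conjugate functions are not available. Perstneva \cite{Pe} then treated some planar snowflakes. In another direction, David, Jeznach and Julia \cite{DJJ} and Cai, Jeznach and Tolsa \cite{CJT1,CJT2} keep the Laplacian and build sets of fractional dimension that are good for it. All these results concern specially constructed sets, which bound domains with Harnack chains. Without Harnack chains there is a theory for general elliptic operators (see \cite{CHM}, and \cite{BMP} for data of fractional smoothness), but it takes the operator as given.

The present paper gives a general existence theorem. \emph{If $n\ge3$ and $\Omega$ satisfies \eqref{AR}, \eqref{CS} and \eqref{WJ}, there is an operator \eqref{L} whose Dirichlet problem is solvable in $L^p(\sigma)$ for every $p>1$.} When $\Omega$ is connected, its elliptic measure has the same null sets as $\sigma$. See Theorem \ref{main} for the full statement. Thus, of the two geometric conditions in \cite{AHMMT}, rectifiability is a requirement of the Laplacian and can always be removed by a change of conductivity. The other one cannot simply be removed: in Section \ref{S6} we give a set with \eqref{AR} and \eqref{CS} that is bad for every elliptic operator.

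From \cite{DM} we take the idea of choosing solutions first and the coefficient afterwards. The natural candidate is a function comparable to $\delta$. But \eqref{WJ} allows $\Omega$ to contain, at all scales, chambers that communicate with the rest only through very small holes. A function comparable to $\delta$ needs a source in each chamber, and nothing prevents these sources from adding up to an infinite flux. So we use two functions. We select a set $\cM$ of Whitney cubes, which reaches every location and scale, and build a supersolution $H\lesssim\delta$ that is comparable to $\delta$ on $\cM$. A second function $h$ has the size of $\delta$ in every Whitney cube, but may have sinks on $\cM$. It controls the diffusion until the latter reaches $\cM$, and then $H$ takes over.

The coefficient is large on a network of thin wires. Section \ref{S2} shows that the equation then reduces to Kirchhoff's laws with bounded errors. To correct these errors exactly we need flows, hence lower bounds for cuts, which are proved in Section \ref{S3}. The key fact there is that a regular set of codimension one which keeps two regions apart can rarely border a third one. We prove it by counting intervals on lines, a device that we borrow from Cheeger, Kleiner and Naor \cite{CKN}. In Section \ref{S4} a fixed point theorem produces $a$, $h$ and $H$ together, and the theorem is stated and proved in Section \ref{S5}.

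From now on $n\ge3$ and $\diam E=1$. Unless we say otherwise, constants depend only on $n$, $C_0$ and the parameters already chosen.

\section{About the equation $\dv a\nabla u=0$ with a network of wires}\label{S2}

Replacing a medium of high contrast with a resistor network is a classical idea; see for instance \cite{BP}. We need a version that is uniform over all scales.

Let $W_v$, $v\in\cV$, be the maximal closed dyadic cubes whose sidelength $\ell_v$ is at most $\eta\dist(W_v,\R^n\sm\Omega)$. The small constant $\eta$ depends only on $n$ and is chosen below. Then $\ell_v\le\eta\delta\le3\ell_v$ on $W_v$, and the sides of two touching cubes differ by a factor at most $2$. Let $X_v$ be the center of $W_v$. We call the indices $v$ \emph{vertices}, and denote by $\rho(v,w)\in[0,\infty]$ the distance in the graph of touching cubes.

Fix an integer $R\ge1$, to be chosen in Section \ref{S3}. An \emph{arrow} is a pair $e=(v,w)$, also written $v\to w$, with
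\[
\ell_w<\ell_v\quad\text{and}\quad\rho(v,w)\le R.
\]
In this section constants depend only on $n$ and $R$, unless indicated.

The \emph{node} $N_v$ is the cube $\frac14W_v$. Set $B_v=\overline B(X_v,\ell_v/20)$. Let $\varphi_v\ge0$ be supported in $B_v$, of integral $1$, and obtained from a fixed smooth function by translation and dilation.

For each arrow $e=(v,w)$ we join a face of $N_v$ to a face of $N_w$ by a smooth simple arc, which is straight and perpendicular to these faces near its ends. The arc stays in the interior of the union of the cubes at $\rho$-distance at most $R+1$ from $v$, avoids the other arcs, and meets the nodes only at its ends. This can be done with finitely many local configurations, up to translation and dilation. Indeed, color the arrows with boundedly many colors so that arrows of the same color have disjoint regions, and draw the arcs one color at a time. Since $n\ge3$, the nodes and the earlier arcs do not disconnect a region. By induction they form one of finitely many configurations, and we fix one new arc for each configuration.

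Thicken each arc to a tube $T_e$, the \emph{wire}, of radius $c\ell_v$, with $c$ so small that the doubled tubes are still disjoint and meet the nodes only along their flat ends. Reflection across the side of $T_e$, followed by a cutoff, gives a linear extension operator $\mathcal E_e$ for functions of $W^{1,2}(T_e)$ that vanish on both ends. It is bounded for the Dirichlet norm and the sup norm, and the extensions vanish on all nodes and all other wires.

Let $\zeta_e$ minimize $\int_{T_e}|\nabla\zeta|^2$ with the value $1$ on the end in $N_v$ and $0$ on the end in $N_w$. Call the minimum $\kappa_e\approx\ell_v^{n-2}$. There is a partition of unity $(\chi_v)$ on $\Omega$ with the following properties. We have $\chi_v=1$ on $N_v$, and $\chi_v=\zeta_e$, $\chi_w=1-\zeta_e$ on $T_e$ for $e=(v,w)$; each $\chi_v$ vanishes on the other nodes and on the wires that do not end at $N_v$. Also $|\chi_v|\le C$, $\int|\nabla\chi_v|^2\le C\ell_v^{n-2}$, and $\chi_v$ lives in cubes at bounded $\rho$-distance from $v$. To get it, take a smooth Whitney partition of unity with the right values on the nodes, and correct it on each wire by means of $\mathcal E_e$. The corrections add up to $0$ by linearity.

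Given a large number $K$ and parameters $\theta_e\in[1,\Lambda]$, set
\begin{equation}\label{defa}
a=K^2\text{ on the nodes},\qquad
a=\frac{K\theta_e\ell_v^d}{\kappa_e(\ell_v-\ell_w)}\text{ on }T_e,\ e=(v,w),
\end{equation}
and $a=1$ elsewhere. Thus $K\lesssim a\lesssim\Lambda K$ on the wires.

Let $(u_v)$ satisfy $|u_v|\le2\ell_v$. The \emph{pinned function} with values $u_v$ is the minimizer $u$ of $\int a|\nabla u|^2$ in $W^{1,2}_0(\Omega)$ under the constraints $\int u\varphi_v=u_v$. It exists because $g=\sum u_v\chi_v$ is a competitor. Its Euler equation is
\begin{equation}\label{euler}
\int a\nabla u\cdot\nabla\psi=0\quad\text{if $\psi\in W_0^{1,2}(\Omega)$ and $\int\psi\varphi_v=0$ for all $v$.}
\end{equation}
Apply this to $\psi-\sum(\int\psi\varphi_v)\chi_v$, where $\psi$ is any test function. We get $Lu=\sum\lambda_v(u)\varphi_v$, with
\begin{equation}\label{kirch}
\begin{gathered}
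\lambda_v(u)=\int a\nabla u\cdot\nabla\chi_v=K\sum_wJ_u(v,w),\\
J_u(v,w)=\frac1K\int a\nabla u\cdot(\chi_w\nabla\chi_v-\chi_v\nabla\chi_w).
\end{gathered}
\end{equation}
The current $J_u$ is antisymmetric and vanishes unless $\rho(v,w)\le C$. Ohm's law predicts instead the antisymmetric function $J_u^0$ given by
\[
J_u^0(v,w)=\theta_e\ell_v^d\,\frac{u_v-u_w}{\ell_v-\ell_w}\quad\text{for each arrow }e=(v,w),
\]
and equal to $0$ on pairs that are not joined by an arrow.

\begin{lemma}\label{network}
If $K\ge K_0(n,R,\Lambda)$, every pinned function satisfies
\begin{equation}\label{net1}
\int_{W_v}|\nabla u|^2\le C\ell_v^n,\qquad
\sup_{B_v}|u-u_v|\le\frac{\ell_v}{10},\qquad |u|\le C_{K,\Lambda}\,\delta,
\end{equation}
\begin{equation}\label{net2}
|J_u(v,w)-J_u^0(v,w)|\le\ell_v^d.
\end{equation}
Each $\lambda_v(u)$ is a continuous function of $((\theta_e),(u_w))$ for the product topology.
\end{lemma}

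\begin{proof}
Write $D_v$ for the $L^2$ norm of $\nabla u$ on the union of the cubes at $\rho$-distance at most $R+2$ from $v$.

Extend $(u-u_v)_{|N_v}$ to a function $\psi_v$ supported in $2N_v$, with $\|\nabla\psi_v\|_2\lesssim\|\nabla u\|_{L^2(N_v)}$. By \eqref{euler}, $K^2\|\nabla u\|^2_{L^2(N_v)}\lesssim\Lambda KD_v\|\nabla\psi_v\|_2$. Hence
\begin{equation}\label{node}
\|\nabla\psi_v\|_2\lesssim\|\nabla u\|_{L^2(N_v)}\lesssim\Lambda K^{-1}D_v.
\end{equation}
For $e=(v,w)$, the restriction of $u-g-\sum_{v'}\psi_{v'}$ to $T_e$ vanishes on the ends; call $\psi_e$ its extension by $\mathcal E_e$. We have $\int_{T_e}\nabla g\cdot\nabla\psi_e=0$ by the definition of $\zeta_e$, and $|\int_{T_e}\nabla u\cdot\nabla\psi_e|\lesssim K^{-1}D_v\|\nabla\psi_e\|_2$ by \eqref{euler}. With \eqref{node}, this yields
\begin{equation}\label{wire}
\|\nabla\psi_e\|_2\lesssim\Lambda K^{-1}D_v.
\end{equation}
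Set $\psi=\sum\psi_v+\sum\psi_e$. Then $z=u-g-\psi$ lies in $W_0^{1,2}(\Omega)$ and vanishes on all nodes and wires.

Fix $v$ and set $\omega(X)=(\delta(X_v)+|X-X_v|)^{-n}$. This weight is bounded and $|\nabla\omega|\le n\omega/\delta$. Since $z=0$ on the nodes, Poincar\'e's inequality on each Whitney cube gives $\|z\nabla\omega\|_2\le C_n\eta\|\omega\nabla z\|_2$. We choose $\eta$ so that $C_n\eta\le1/4$. By \eqref{euler}, $\int\nabla u\cdot\nabla(\omega^2z)=0$, and therefore $\|\omega\nabla z\|_2\lesssim\|\omega\nabla(g+\psi)\|_2$. Now \eqref{node} and \eqref{wire} give
\[
\|\omega\nabla u\|_2\le C\|\omega\nabla g\|_2+C\Lambda K^{-1}\|\omega\nabla u\|_2 .
\]
The last term is absorbed if $K$ is large. Since $\int_{W_w}|\nabla g|^2\lesssim\ell_w^n$ for all $w$, we have $\|\omega\nabla g\|_2^2\lesssim\int\omega^2\lesssim\ell_v^{-n}$. The first estimate in \eqref{net1} follows, and so $D_v\lesssim\ell_v^{n/2}$.

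Inside $N_v$ we have $-\Delta u=K^{-2}\lambda_v\varphi_v$, and a cutoff shows that $K^{-2}|\lambda_v|\lesssim\ell_v^{n/2-1}\|\nabla u\|_{L^2(N_v)}$. By \eqref{node} and interior estimates for the Laplacian, $|u-u_v|\lesssim\Lambda K^{-1}\ell_v$ on $B_v$. This gives the second estimate. The third is the local boundedness estimate for $Lu=\sum\lambda_v\varphi_v$, whose right side is at most $C_{K,\Lambda}/\delta$.

In the integral that defines $J_u(v,w)$, the nodes contribute nothing and the set where $a=1$ contributes $O(K^{-1}\ell_v^d)$. A wire contributes only if it joins $N_v$ and $N_w$. If $e=(v,w)$, then $u=g+\psi$ and $\chi_w\nabla\chi_v-\chi_v\nabla\chi_w=\nabla\zeta_e$ on $T_e$, so its contribution is $J_u^0(v,w)+O(\Lambda^2K^{-1}\ell_v^d)$. This proves \eqref{net2}.

Finally, if the parameters converge coordinatewise, then $a$ converges pointwise and boundedly, and $g$ converges in $W_0^{1,2}(\Omega)$. By \eqref{euler}, $u$ converges in $W_0^{1,2}(\Omega)$, and then so does each number $\lambda_v(u)$.
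\end{proof}

\section{Cuts in the graph of Whitney cubes}\label{S3}

We use dyadic cubes $\D=\bigcup_{k\ge0}\D_k$ on $E$, as in \cite{DS}. The $\D_k$ are nested partitions, $\D_0=\{E\}$, and cubes of different generations are regarded as different. A cube $Q\in\D_k$ has size $\ell(Q)=2^{-k}$, has diameter at most $C\ell(Q)$, and contains $E\cap B(x_Q,c\ell(Q))$ for some $x_Q\in E$. For some $\gamma>0$,
\begin{equation}\label{thin}
\sigma\big(\{x\in Q:\dist(x,E\sm Q)\le t\ell(Q)\}\big)\le Ct^\gamma\sigma(Q),\qquad t>0.
\end{equation}
The parent of $Q$ is denoted by $\widehat Q$.

Vertices and cubes of $\D$ both have a center and a size. Two such objects are \emph{$A$-near} if their sizes and the distance between their centers are at most $A$ times the smaller size. This is a Euclidean notion, and near vertices may be very far apart for $\rho$. The \emph{weight} $|S|$ of a set of objects is the sum of the $d$-th powers of their sizes. The objects that are $A$-near some element of $S$ have weight at most $C_A|S|$. We just say \emph{near} when $A$ is a constant. When we assume that an object is not near some exceptional set, this constant is taken large enough for the lines that follow.

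Fix $A_1$ so large that any two $A$-near cubes are linked by a sequence of at most $C_A$ cubes, each $A_1$-near the next (go through their ancestors). For $\cA\subset\D$, let $\partial\cA$ consist of the cubes of $\cA$ that are $A_1$-near a cube of $\D\sm\cA$, together with the top cube if it lies in $\cA$. Thus, if $Q\in\cA$ is not near $\partial\cA$, all the cubes near $Q$ lie in $\cA$.

For $m:\D\to\R$, set $\mathcal D(m)=\sum_{Q\notin\D_0}|m(Q)-m(\widehat Q)|^2\sigma(Q)$. Then
\begin{equation}\label{tree}
\sum_{Q,Q'\ A\text{-near}}|m(Q)-m(Q')|^2\sigma(Q)\le C_A\mathcal D(m).
\end{equation}
Indeed, $m(Q)-m(Q')$ is a signed sum of increments $m(P)-m(\widehat P)$, over the cubes $P$ that are ancestors (in the wide sense) of exactly one of $Q$ and $Q'$. Given $P$, the cubes that occur $j$ generations below $P$ have total measure at most $C_A2^{-j\gamma}\sigma(P)$, by \eqref{thin}. So \eqref{tree} follows from Cauchy--Schwarz with weights $2^{j\gamma/2}$.

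\subsection*{Chains and the main set}
For each $v$ pick a point $X\in W_v$ and set $F_v=F_X$, as in \eqref{WJ}. Follow a carrot path from $X$ to $x\in F_v$, and record a Whitney cube each time that the path first meets one smaller than the last one recorded. We get an infinite \emph{chain} $v=v_0,v_1,\dots$ with
\[
\ell_{v_{j+1}}<\ell_{v_j},\qquad\rho(v_j,v_{j+1})\le R_1,\qquad|X_{v_j}-x|\le C\ell_{v_j}.
\]
The bound $R_1$ holds because the piece of path between $v_j$ and $v_{j+1}$ has length at most $C\ell_{v_j}$ and only meets cubes of side at least $\ell_{v_j}/2$. We shall take $R\ge R_1$. An arrow $v\to w$ with $\rho(v,w)\le R_1$ is called \emph{short}.

For $Q\in\D$ set
\[
\cW(Q)=\{v\in\cV:\ell_v\ge c_0\ell(Q),\ |X_v-x_Q|\le A_0\ell(Q)\}.
\]
These vertices are near $Q$. We choose $c_0<1$ small and then $A_0$ large, so that:
\begin{itemize}
\item[(P1)] each $\cW(Q)$ contains a vertex $v$ with $F_v\subset Q$ (use \eqref{CS} in a small ball centered at $x_Q$);
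\item[(P2)] each $v$ lies in $\cW(Q_v)$ for some cube $Q_v$ with $\ell(Q_v)=\ell_v$;
\item[(P3)] if a chain ends at $x\in Q$ and $\ell_{v_{j+1}}\le\ell(Q)\le\ell_{v_j}/c_0$, then $v_j\in\cW(Q)$;
\item[(P4)] if $v\in\cW(Q)$ and $w\to v$ is short, then $v$ or $w$ lies in $\cW(\widehat Q)$.
\end{itemize}

We now build the \emph{main set} $\cM\subset\cV$. Start from the empty set and go through $\D$, generation by generation. If $\cW(Q)$ does not meet the current set, choose $r\in\cW(Q)$ with $F_r\subset Q$ and call it a \emph{root}. Then add $r$ and all the vertices that can be reached from $r$ by short arrows.

In the end $\cM$ meets every $\cW(Q)$, and short arrows from $\cM$ stay in $\cM$. For each $v\in\cM$ that is not a root we fix $p(v)\in\cM$ with a short arrow $p(v)\to v$. Also,
\begin{equation}\label{roots}
\text{the sets $F_r$, $r$ a root, are pairwise disjoint.}
\end{equation}
Indeed, suppose that $r$ was chosen for $Q$, and that a cube $Q'$ of a later generation meets $F_r$. By (P3), $\cW(Q')$ contains a vertex of a chain from $r$, so no root is chosen for $Q'$.

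\subsection*{Shadows}
The next lemma says that, if a set of vertices is almost stable under short arrows in one of the two directions, then its shadow on $\D$ has a small boundary.

\begin{lemma}\label{shadow}
Let $\cG\subset\D$ contain all the descendants of its elements, and let $G$ be the union of its cubes. For $S\subset\cV$ set $\cA(S)=\{Q\in\cG:\cW(Q)\cap S\ne\emptyset\}$. Let $Z\subset S$, and assume one of the following:
\begin{itemize}
\item[(a)] every short arrow from $S\sm Z$ ends in $S$;
\item[(b)] every vertex of $S\sm Z$ is the end of a short arrow from $S$.
\end{itemize}
Then $|\partial\cA(S)|\lesssim\sigma(G)+|\cA(Z)|$.
\end{lemma}

\begin{proof}
Write $\cA=\cA(S)$, and call the cubes of $\cA(Z)$ marked. The top cube causes no trouble, since $\sigma(G)\approx1$ if it lies in $\cG$.

In case (b), follow the cubes that contain a given point, from large to small. By (P4), this sequence can enter $\cA$ only at a marked cube or a maximal cube of $\cG$. It leaves $\cA$ at most as often as it enters. So $\mathcal D(\mathbf 1_{\cA})\lesssim\sigma(G)+|\cA(Z)|$, and we apply \eqref{tree}.

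In case (a), set $m=0$ outside $\cG$. For $Q\in\cG$, let $m(Q)$ be the proportion of the points $x\in Q$ with the following property: going down from $Q$ through the cubes that contain $x$, we stay in $\cA$ until we meet a marked cube, or forever if there is none. If $Q\in\cG$ is not marked, then $m(Q)$ is either $0$ or the average of $m$ on the children $Q'$ of $Q$. In both cases
\[
\sum_{Q'}|m(Q')-m(Q)|^2\sigma(Q')=\sum_{Q'}m(Q')^2\sigma(Q')-m(Q)^2\sigma(Q).
\]
For a marked cube the two sides differ by at most $2\sigma(Q)$. Summing, we get $\mathcal D(m)\lesssim\sigma(G)+|\cA(Z)|$.

By \eqref{tree}, $|\partial\cG|\lesssim\sigma(G)$. So it is enough to count the cubes $Q\in\partial\cA$ that are not near $\partial\cG$. Pick $v\in\cW(Q)\cap S$, and a cube $P$ of size $\ell_v$ with $\sigma(P\cap F_v)\gtrsim\sigma(P)$. Then $P$ is near $Q$, so $P\in\cG$. A chain from $v$ stays in $S$ up to and including its first vertex in $Z$. By (P3), all the points of $P\cap F_v$ have the property above, and hence $m(P)\gtrsim1$. But $m$ vanishes on a cube near $Q$, and we conclude with \eqref{tree}.
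\end{proof}

\subsection*{Two sides}
This is the place where the codimension of $E$ matters. Given $R_2$, call a cube $Q\notin\D_0$ \emph{simple} if $\cW(Q)\cup\cW(\widehat Q)$ is the union of two sets of $\rho$-diameter at most $R_2$.

\begin{lemma}\label{two}
There are integers $R_2\ge1$ and $R_3\ge10R_2$ with the following property. Let $U,V\subset\cV$ satisfy $\rho(U,V)>R_3$. Let $\cP$ be a finite family of cubes $Q$ such that $\cW(Q)$ meets both $U$ and $V$. Then the set $\cB$ of cubes of $\cP$ that are not simple satisfies $|\cB|\lesssim|\partial\cP|$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be a small power of $2$, to be chosen in terms of $c_0$ and $A_0$. Take $R_2$ so large that $\rho(v,v')\le R_2$ whenever $v,v'\in\cW(Q)\cup\cW(\widehat Q)$ and the segment $[X_v,X_{v'}]$ stays at distance at least $\varepsilon\ell(Q)$ from $E$. No constant in this proof depends on $R_3$.

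Set $\mathcal X=\bigcup_{Q\in\cP}\cW(Q)$. For $R_2<j<R_3-R_2$, let $D_j$ be the union of the cubes $W_v$ with $v\in\mathcal X$ and $\rho(v,U)\le j$. If such a cube touches one that is not used in $D_j$, then either $v$ is near $\partial\cP$, by (P2), or $\rho(v,U)=j$. In the second case, take $Q\in\cP$ with $v\in\cW(Q)$. Then $\cW(Q)$ contains three vertices at mutual distances greater than $R_2$, so $Q\in\cB$. The second case occurs for at most one $j$ for each $v$. Hence we can fix $j$ so that $D=D_j$ satisfies
\begin{equation}\label{per}
\mathcal H^d(\partial D)\le C|\partial\cP|+CR_3^{-1}|\cB|.
\end{equation}

Now let $Q\in\cB$ be a cube that is not near $\partial\cP$. Since $Q$ is not simple, there are $v,v'\in\cW(Q)\cup\cW(\widehat Q)$, with $\rho(v,v')>R_2$, whose cubes are both used in $D$ or both not used. The segment $[X_v,X_{v'}]$ passes within $\varepsilon\ell(Q)$ of some $x\in E$. The cube $Q'\ni x$ of size $\varepsilon\ell(Q)$ lies in $\cP$, so $\cW(Q')$ meets both $U$ and $V$. Hence it contains a vertex $w$ such that $W_w$ is used in $D$ if and only if $W_v$ is not.

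Consider the lines that meet $B(X_w,\ell_w/4)$ and make an angle at most $\varepsilon$ with the segment. For the invariant measure on lines, they form a set of measure at least $c_\varepsilon\ell(Q)^{n-1}$. Each of them passes within $C\varepsilon\ell(Q)$ of $X_v$ and $X_{v'}$. So, if $\varepsilon$ is small, it meets the interiors of $W_v$, $W_w$ and $W_{v'}$ in this order. The line, minus $\partial D$, therefore has a component of length between $c_\varepsilon\ell(Q)$ and $C\ell(Q)$, which lies within $C\ell(Q)$ of $x_Q$.

A given interval can play this role for at most $C_\varepsilon$ cubes $Q$. The number of bounded components is at most the number of points of $\partial D$ on the line. We integrate over lines, use the Cauchy--Crofton formula and $d=n-1$, and obtain
\[
|\cB|\le C|\partial\cP|+C\mathcal H^d(\partial D).
\]
Together with \eqref{per}, this proves the lemma if $R_3$ is large.
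\end{proof}

If $Q\in\cP$ is simple, one of its two sets meets $U$ and the other meets $V$. This has two consequences:
\begin{itemize}
\item[(S1)] every $v\in\cW(Q)$ satisfies $\rho(v,U\cup V)\le R_2$;
\item[(S2)] the vertices $v\in\cW(Q)\cup\cW(\widehat Q)$ with $\rho(v,V)>R_2$ form a set of $\rho$-diameter at most $R_2$.
\end{itemize}

\subsection*{The cut inequalities}
Take an integer $I$ with $c_02^I>1$, set $T=R_3+1$, and fix
\[
R=R_3+TR_1+(I+1)R_2.
\]
Define a retraction $\pi:\cV\to\cM$ as follows. If $\rho(v,\cM)\le R_2$, let $\pi(v)$ be a $\rho$-closest vertex of $\cM$. Otherwise take any $\pi(v)\in\cM\cap\cW(Q_v)$. In both cases $\pi(v)$ is near $v$, so the fibers of $\pi$ are finite. For $U\subset\cV$, let $\partial U$ be the set of $v\in U$ with $\rho(v,\cV\sm U)=1$.

\begin{proposition}\label{cuts}
{\rm(a)} Let $U\subset\cV\sm\cM$ be finite, and let $O$ be the set of vertices of $U$ from which some arrow leaves $U$. Then $|\partial U|\lesssim|O|$.

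{\rm(b)} Let $\cM$ be the disjoint union of $U$ and $U'$. Assume that $U$ is finite, or that $U'$ is finite and contains no root. Let $O$ be the set of vertices of $U$ from which some arrow goes to $U'$. Then $|\partial(\pi^{-1}U)|\lesssim|O|$.
\end{proposition}

\begin{proof}
Let $S$ be the set, $U$ or $U'$, that is assumed to be finite. We first check that for each $A$,
\begin{equation}\label{size}
\sigma\Big(\bigcup_{v\in S}B(X_v,A\ell_v)\Big)\le C_A|O|.
\end{equation}
If $S=U$, every chain from $v\in U$ eventually leaves $U$, so it meets $O$. Hence $F_v\subset\bigcup_{o\in O}B(X_o,C\ell_o)$, and \eqref{size} follows from Vitali's covering lemma. If $S=U'$, the iterates of $p$ take any $v\in U'$ to a root, which lies in $U$. The first iterate $o$ that lies in $U$ is in $O$, and $B(X_v,A\ell_v)\subset B(X_o,C_A\ell_o)$. Again \eqref{size} holds.

\smallskip
(a) Set $U_1=\{u\in U:\rho(u,\cM)>R_3\}$. If $u\in U\sm U_1$, take $w\in\cM$ with $\rho(u,w)\le R_3$, and follow $T$ short arrows from $w$. We reach a vertex of $\cM$ that is smaller than $u$ and within distance $R$ of $u$. So $U\sm U_1\subset O$. In particular, the vertices of $U_1$ from which a short arrow leaves $U_1$ are near $O$.

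Let $\cP=\{Q:\cW(Q)\cap U_1\ne\emptyset\}$, and let $\cG$ consist of these cubes and their descendants. By \eqref{size} and Lemma \ref{shadow}(a), $|\partial\cP|\lesssim|O|$. Lemma \ref{two}, applied to $U_1$ and $\cM$, gives $|\cB|\lesssim|O|$. It remains to show that every $u\in\partial U$ is near $O\cup\partial\cP\cup\cB$.

Suppose that $u$ is not, and let $v\notin U$ touch $u$. Then $u\in U_1$ and $Q_u\in\cP$. The cube $Q^0=Q_v$ and its ancestors $Q^1,\dots,Q^I$ exist, lie in $\cP$ and are simple. Pick $u_i\in\cW(Q^i)\cap U_1$. By (S2), $\rho(v,u_0)\le R_2$ and $\rho(u_i,u_{i+1})\le R_2$. Since $\ell_{u_I}\ge c_02^I\ell_v>\ell_v$, there is an arrow $u_I\to v$. So $u_I\in O$, a contradiction.

\smallskip
(b) Let $V$ be the set of vertices of the form $p^T(w)$, $w\in U'$, that lie at distance greater than $R_3$ from $U$. We claim that
\begin{equation}\label{up}
\begin{gathered}
\text{if $w\in U'$ is not near $O$ or a root,}\\
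\text{then $p(w)\in U'$ and $p^T(w)\in V$.}
\end{gathered}
\end{equation}
The iterates exist because there is no root nearby, and $p(w)\in U$ would imply $p(w)\in O$. If some $u\in U$ satisfied $\rho(u,p^T(w))\le R_3$, we would have $\ell_u\ge2^{T-R_3}\ell_w>\ell_w$ and $\rho(u,w)\le R$, and so $u\in O$. This proves \eqref{up}.

Let $\cG$ consist of the cubes that are $A$-near a vertex of $S$, for a large constant $A$, and of their descendants. By \eqref{size}, $\sigma(G)\lesssim|O|$. By \eqref{size} and \eqref{roots}, the roots that are near a cube of $\cG$ have total weight at most $C|O|$.

The set $U$ satisfies (a) of Lemma \ref{shadow} with $Z=O$. The set $V$ satisfies (b), with $Z$ the set of its vertices that are near $O$ or a root; to see this, apply \eqref{up} to $w$ and $p(w)$, and write $p(p^T(w))=p^T(p(w))$. Hence
\[
|\partial\cA(U)|+|\partial\cA(V)|\lesssim|O|.
\]
The family $\cP=\cA(U)\cap\cA(V)$ is finite, because $U$ or $V$ is. Also $\partial\cP\subset\partial\cA(U)\cup\partial\cA(V)$, so Lemma \ref{two} gives $|\cB|\lesssim|O|$.

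Let $v\in\partial(\pi^{-1}U)$. It touches some $v'$ with $w=\pi(v')\in U'$, while $u=\pi(v)\in U$. In particular $v$ is near $S$. It is enough to show that $v$ is near a root or near $O\cup\partial\cA(U)\cup\partial\cA(V)\cup\cB$. Suppose not. Then $z=p^T(w)\in V$ by \eqref{up}. If $A$ was chosen large enough, $Q_u\in\cA(U)$ and $Q_z\in\cA(V)$. So all the cubes near $v$ lie in $\cP$ and are simple. By (S1), all the vertices near $v$ lie within distance $R_2$ of $U\cup V\subset\cM$.

The definition of $\pi$ now gives $\rho(v,u)\le R_2$ and $\rho(v',w)\le R_2$. So there is a path of length at most $2R_2+1+TR_1$ from $u\in U$ to $z\in V$, and each of its vertices lies within $R_2$ of $U$ or $V$. This forces $\rho(U,V)\le2R_2+1$, a contradiction.
\end{proof}

\section{The coefficient and two barriers}\label{S4}

Let $\mathsf A$ be a set of arrows. For $t\in[0,\infty)^{\mathsf A}$ set
\[
\dv t(v)=\sum_{e=(v,w)\in\mathsf A}t_e\ell_v^d-\sum_{e=(w,v)\in\mathsf A}t_e\ell_w^d .
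\]
Let $\operatorname{out}(U)$ be the sum of $\ell_v^d$ over the arrows $(v,w)\in\mathsf A$ that leave $U$, and $\operatorname{in}(U)$ the same sum over those that enter $U$. The next lemma is a form of Gale's theorem on flows \cite{Ga}.

\begin{lemma}\label{gale}
Let $\mathcal S_0\subset\mathcal S\subset\cV$ and $b:\mathcal S\to\R$. Assume that $\sum_Ub\le\Lambda\operatorname{out}(U)$ for all finite $U\subset\mathcal S$, and $-\sum_Ub\le\Lambda\operatorname{in}(U)$ for all finite $U\subset\mathcal S_0$. Then there is $t\in[0,\Lambda]^{\mathsf A}$ with $\dv t\ge b$ on $\mathcal S$ and $\dv t=b$ on $\mathcal S_0$.
\end{lemma}

\begin{proof}
Otherwise, by compactness, finitely many of the constraints are incompatible. By separation there is $f$, finitely supported in $\mathcal S$ and nonnegative outside $\mathcal S_0$, with
\[
\sum fb>\max_t\sum f\dv t=\Lambda\sum_{(v,w)\in\mathsf A}\ell_v^d\,(f(v)-f(w))_+ .
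\]
Apply the assumptions to $\{f>s\}$ for $s>0$ and to $\{f\le s\}$ for $s<0$, and integrate in $s$. This gives the opposite inequality.
\end{proof}

\begin{proposition}\label{barriers}
There are a coefficient $a$ of the form \eqref{defa}, with $1\le a\le C(n,C_0)$, and two nonnegative pinned functions $h$ and $H$ that satisfy \eqref{net1}, such that:
\begin{itemize}
\item[(i)] $h$ has the values $\ell_v$ for all $v$, and $\lambda_v(h)\ge0$ for $v\notin\cM$;
\item[(ii)] $H$ has the values $\ell_v$ for $v\in\cM$, and $LH=\sum\lambda_r\varphi_r$, where the sum is over the roots and $0\le\lambda_r\le C\ell_r^d$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathsf A_2$ be the set of arrows with both ends in $\cM$, and $\mathsf A_1$ the set of all other arrows. The constants $1\le\Lambda_1\le\Lambda_2$ will be chosen in this order, independently of $K$. We then take $K$ large enough for Lemma \ref{network} with $\Lambda=1+\Lambda_2$. Our parameters $(s,t,y)$ range over the compact convex set
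\[
\mathcal K=[0,\Lambda_1]^{\mathsf A_1}\times[0,\Lambda_2]^{\mathsf A_2}\times[-2,2]^{\cV\sm\cM}.
\]
Given $(s,t,y)$, define $a$ with $\theta_e=1+s_e$ on $\mathsf A_1$ and $\theta_e=1+t_e$ on $\mathsf A_2$. Let $h$ be pinned with the values $\ell_v$. Let $H$ be pinned with the values $\ell_v$ on $\cM$ and $y_v\ell_v$ elsewhere. Define $b$ and $b'$ by
\begin{equation}\label{b}
K^{-1}\lambda_v(h)=\dv s(v)-b(v),\qquad v\notin\cM,
\end{equation}
\begin{equation}\label{bb}
K^{-1}\sum_{w:\,\pi(w)=v}\lambda_w(H)=\dv t(v)-b'(v),\qquad v\in\cM.
\end{equation}

By \eqref{net2}, $J_h$ differs by $O(\ell_v^d)$ from the current that equals $s_e\ell_v^d$ or $t_e\ell_v^d$ on each arrow $e=(v,w)$. This difference is antisymmetric and has bounded range for $\rho$. When we sum \eqref{kirch} over a finite set $U\subset\cV\sm\cM$, only its terms near $\partial U$ remain. So Proposition \ref{cuts}(a) gives
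\[
\Big|\sum_Ub\Big|\le C|\partial U|\le\Lambda_1\operatorname{out}(U),
\]
where we use the arrows of $\mathsf A_1$. This fixes $\Lambda_1$.

Similarly, $J_H$ differs by $O(\Lambda_1\ell_v^d)$ from the current that equals $t_e\ell_v^d$ on $\mathsf A_2$ and $0$ on $\mathsf A_1$. The constant does not depend on $\Lambda_2$. Hence $|\sum_Ub'|\le C\Lambda_1|\partial(\pi^{-1}U)|$ for finite $U\subset\cM$. A set of vertices and its complement have boundaries of comparable weights. So, by Proposition \ref{cuts}(b), we can fix $\Lambda_2$ so that, for the arrows of $\mathsf A_2$, this sum is at most $\Lambda_2\operatorname{out}(U)$, and also at most $\Lambda_2\operatorname{in}(U)$ if $U$ contains no root.

Associate to $(s,t,y)$ the set of all $(s',t',y')\in\mathcal K$ such that:
\begin{itemize}
\item $\dv s'\ge b$ on $\cV\sm\cM$;
\item $\dv t'\ge b'$ on $\cM$, with equality except possibly at the roots;
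\item for each $v\notin\cM$, $y'_v$ minimizes $y'_v\lambda_v(H)$ on $[-2,2]$.
\end{itemize}
This set is convex, and it is not empty by Lemma \ref{gale}. The correspondence has a closed graph, by the continuity in Lemma \ref{network}. The theorem of Kakutani, Fan and Glicksberg \cite{Fan,Gl} says that such a correspondence, on a compact convex subset of a locally convex Hausdorff space, has a fixed point. We take one. By \eqref{b}, $\lambda_v(h)\ge0$ for $v\notin\cM$. For these $v$ we also know that
\begin{equation}\label{sign}
\lambda_v(H)>0\Rightarrow y_v=-2,\qquad\lambda_v(H)<0\Rightarrow y_v=2.
\end{equation}

We use the maximum principle in the following form, obtained by testing against the negative part. If $f\in W_0^{1,2}(\Omega)$, $Lf=\sum\lambda_v\varphi_v$, and $f\ge0$ on each $B_v$ with $\lambda_v<0$, then $f\ge0$.

By \eqref{net1} this applies to $h$, so $h\ge0$. It also applies to $f=\frac32h-H$. Indeed, the coefficient of $\varphi_v$ in $Lf$ can be negative only if $v\in\cM$ or $y_v=-2$, and then $H\le\frac{11}{10}\ell_v\le\frac32h$ on $B_v$. So $H\le\frac32h$, and hence $y_v\le\frac32$ for all $v\notin\cM$. By \eqref{sign}, $\lambda_v(H)\ge0$ outside $\cM$. A third application gives $H\ge0$. Thus $y_v\ge0$, and by \eqref{sign} again, $\lambda_v(H)=0$ outside $\cM$.

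The left side of \eqref{bb} is now just $K^{-1}\lambda_v(H)$. It is nonnegative, and vanishes unless $v$ is a root. The upper bound for $\lambda_r$ comes from \eqref{kirch} and \eqref{net2}.
\end{proof}

\section{The main theorem}\label{S5}

We shall use standard facts on operators \eqref{L}: Harnack's and Caccioppoli's inequalities, the bound $C|X-Y|^{2-n}$ for the Green function, and the obstacle problem; see \cite{HKM,LSW}. By \eqref{AR}, $E$ satisfies the capacity density condition. So continuous data have solutions that are continuous on $\overline\Omega$, which defines the elliptic measure $\omega^X$, and for some $\alpha>0$,
\begin{equation}\label{holder}
\omega^X(E\sm B(X,r))\le C(\delta(X)/r)^\alpha .
\end{equation}
Fix an aperture $\beta\ge2$ and set $Nu(x)=\sup\{|u(X)|:X\in\Omega,\ |X-x|<\beta\delta(X)\}$.

\begin{theorem}\label{main}
Let $n\ge3$, and let $\Omega\subset\R^n$ be a bounded open set that satisfies \eqref{AR}, \eqref{CS} and \eqref{WJ}. There is a piecewise constant function $a$, with $1\le a\le C(n,C_0)$, such that $L=-\dv a\nabla$ has the following properties.
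\begin{itemize}
\item[(i)] We have $\omega^X\ll\sigma$ for all $X\in\Omega$. For every $p>1$ and $f\in L^p(\sigma)$, the function $u(X)=\int f\,d\omega^X$ solves $Lu=0$, tends to $f$ non-tangentially almost everywhere, and satisfies
\[
\|Nu\|_{L^p(\sigma)}\le C(n,C_0,p,\beta)\,\|f\|_{L^p(\sigma)} .
\]
\item[(ii)] If $\Omega$ is connected, then also $\sigma\ll\omega^X$.
\item[(iii)] If some $X_0\in\Omega$ is joined to all the points of $E$ by carrot paths, we may choose $a$ so that in addition $C^{-1}\sigma\le\sigma(E)\,\omega^{X_0}\le C\sigma$, with $C=C(n,C_0)$.
\end{itemize}
\end{theorem}

We take $a$, $h$ and $H$ from Proposition \ref{barriers}, with $a=1$ outside $\Omega$. Set $B_v^*=B(X_v,A\ell_v)$ and $\Delta_v=E\cap B_v^*$. We choose $A$ so large that $\sigma(\Delta_v)\approx\ell_v^d$, that $\omega^X(\Delta_v)\ge1/2$ for $X\in B_v$, and that $B(X,\beta\delta(X))\subset B_v^*$ for $X\in W_v$.

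\begin{lemma}\label{sweep}
Let $S$ be a finite set of vertices whose balls $B_v^*$ are disjoint. Assume either that $S\subset\cM$, and set $Z=\emptyset$, or that $S\cap\cM=\emptyset$, and set $Z=\bigcup_{v\in\cM}B_v$. Then there are positive measures $m$ on $\bigcup_{v\in S}B_v$ and $\mu$ on $E\cup Z$ such that
\[
\|m\|=\|\mu\|\gtrsim|S|,\qquad\mu(B(x,r))\lesssim r^d\quad(x\in E,\ r>0),
\]
and $\int u\,dm=\int u\,d\mu$ for every solution $u$ with Lipschitz boundary data.
\end{lemma}

\begin{proof}
Set $g=H$ in the first case and $g=h$ in the second. Then $g$ is a supersolution in $D=\Omega\sm Z$, and $0\le g\lesssim\delta$. By \eqref{net1}, it lies above the obstacle $\xi=c\sum_{v\in S}\ell_v^{n+1}\varphi_v$ if $c$ is small.

Let $\Phi\in W_0^{1,2}(D)$ solve the obstacle problem for $\xi$. By comparison, $\xi\le\Phi\le g\lesssim\delta$. Extend $\Phi$ by $0$. Then $L\Phi=m-\mu$ in $\R^n$, where $m\ge0$ lives on the support of $\xi$ and $\mu\ge0$ lives on $\partial D\subset E\cup Z$. Since $\Phi\in W_0^{1,2}(\Omega)$, we have $\int u\,d(m-\mu)=\int a\nabla\Phi\cdot\nabla u=0$ for $u$ as in the statement. Taking $u=1$ shows that the masses are equal.

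Caccioppoli's inequality for bounded supersolutions gives $m(B_v)\lesssim\ell_v^d$. The sets $\Delta_v$ are disjoint, so $m(B(x,r))\lesssim r^d$ for $x\in E$. Testing the equation in $D$ against $\Phi$ times a squared cutoff, and using $\Phi\lesssim\delta$, we get $\int_{B(x,2r)}|\nabla\Phi|^2\lesssim r^n$. If $\zeta$ is a standard cutoff between $B(x,r)$ and $B(x,2r)$, then
\[
\mu(B(x,r))\le\int\zeta\,dm-\int a\nabla\Phi\cdot\nabla\zeta\lesssim r^d .
\]

Finally let $\Psi_v\in W_0^{1,2}(\Omega)$ solve $L\Psi_v=\ell_v^{d-1}\varphi_v$. Then $0\le\Psi_v\lesssim1$, and the maximum principle in $\Omega\sm B_v$ gives
\begin{equation}\label{psi}
\Psi_v(X)\lesssim\omega^X(\Delta_v).
\end{equation}
So $\Psi=\sum_{v\in S}\Psi_v$ is bounded by a constant, and
\[
|S|\lesssim\sum_{v\in S}\ell_v^{d-1}\int\Phi\varphi_v=\int a\nabla\Phi\cdot\nabla\Psi=\int\Psi\,d(m-\mu)\lesssim\|m\|.\qedhere
\]
\end{proof}

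\begin{proof}[Proof of Theorem \ref{main}]
Let $f\ge0$ be Lipschitz, and let $u$ be its solution. Set
\[
N_1(x)=\sup_{v\in\cM,\ x\in\Delta_v}u(X_v),\qquad N_2(x)=\sup_{v\notin\cM,\ x\in\Delta_v}u(X_v).
\]
By Harnack's inequality, $Nu\lesssim N_1+N_2$. By Vitali's lemma, in order to bound $\sigma(\{N_i>\tau\})$ it is enough to bound $|S|$ for the sets $S$ of Lemma \ref{sweep}, of the corresponding type, on which $u(X_v)>\tau$. For such a set,
\begin{equation}\label{level}
\tau\|\mu\|=\tau\|m\|\lesssim\int u\,dm=\int u\,d\mu.
\end{equation}

For $N_1$, the measure $\mu$ lives on $E$, so $\mu\lesssim\sigma$ and $\tau|S|\lesssim\|f\|_1$. This is a weak type $(1,1)$ estimate. Marcinkiewicz's argument applies, since truncations of Lipschitz functions are Lipschitz, and gives $\|N_1\|_p\lesssim\|f\|_p$ for $p>1$.

For $N_2$, the growth of $\mu$, Harnack's inequality and Vitali's lemma give $\mu(\{X\in Z:u(X)>\tau'\})\lesssim\sigma(\{N_1>c\tau'\})$ for all $\tau'>0$. Hence
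\[
\int u^p\,d\mu\lesssim\|f\|_p^p+\|N_1\|_p^p\lesssim\|f\|_p^p .
\]
By \eqref{level} and H\"older's inequality, $\tau^p|S|\lesssim\tau^p\|\mu\|\lesssim\|f\|_p^p$. This holds for every $p>1$, so another interpolation gives $\|N_2\|_p\lesssim\|f\|_p$.

We have proved the estimate in (i) for Lipschitz data. It implies $|u(X)|\lesssim\delta(X)^{-d/p}\|f\|_p$, so $\omega^X$ has a density in $L^{p'}(\sigma)$. The rest of (i) follows from the density of Lipschitz functions in $L^p(\sigma)$.

For (ii) and (iii), set $m=LH=\sum\lambda_r\varphi_r$ and $\nu=\int\omega^X\,dm(X)$. By \eqref{roots}, $m$ is finite and $m(B(x,s))\lesssim s^d$ for $x\in E$. We claim that $\nu\approx\sigma$. Let $\zeta$ be smooth, and let $u$ be the solution with data $\zeta$. Testing $LH=m$ against $u-\zeta$ gives
\[
\int\zeta\,d\nu=\int u\,dm=\int\zeta\,dm-\int a\nabla H\cdot\nabla\zeta .
\]
With a cutoff $\zeta$ and \eqref{net1}, we get $\nu(B(x,s))\lesssim s^d$. Conversely, for $s\le1$ there is $v\in\cM$ with $\ell_v\approx s$ and $\Delta_v\subset B(x,s)$, because $\cM$ meets every $\cW(Q)$. By \eqref{psi},
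\[
\nu(\Delta_v)\gtrsim\int\Psi_v\,dm=\ell_v^{d-1}\int H\varphi_v=\ell_v^d .
\]
The claim follows, and by Harnack's inequality
\begin{equation}\label{mix}
\sum_r\lambda_r\,\omega^{X_r}\approx\sigma .
\end{equation}
If $\Omega$ is connected, all the measures $\omega^X$ have the same null sets, and (ii) follows.

In the situation of (iii), $\delta(X_0)\gtrsim1$. Let $W_r$ be a Whitney cube that contains $X_0$. In Section \ref{S3} we may take $F_r=E$ and, if $c_0$ is small enough, use $r$ as the root for the top cube. By \eqref{roots} there is no other root. Then \eqref{mix} and Harnack's inequality give (iii).
\end{proof}

\section{Examples and questions}\label{S6}

We begin with \underline{Cantor sets in space}. Take the product of three linear Cantor sets of ratio $8^{-1/2}$, which is a purely unrectifiable regular set of dimension $2$ in $\R^3$, and remove it from a large ball. Part (iii) applies, and gives an analogue in space of the comparability proved in \cite{DM}. The theorem uses neither self-similarity nor Harnack chains, so it also covers boundaries that mix such dust with walls, slits and almost closed chambers, as long as \eqref{AR}--\eqref{WJ} hold.

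Next, \underline{some access to the boundary is needed}, whatever the operator. The following example is in the spirit of Bishop and Jones \cite{BJ}. Set $M_k=10^{k+1}$, and let the unit ball be the only ball of generation $0$. Let $B$ be a ball of generation $k$ and radius $r$. Its children are the balls of radius $\varepsilon r/M_k$ centered on a maximal $r/M_k$-separated subset of the sphere $\partial(\frac12B)$. We fix $\varepsilon<1/10$ so small that the $d$-th powers of their radii add up to at most $r^d/2$.

Let $\Sigma_k$ be the union of the spheres $\partial(\frac14B)$ of generation $k$, and let $\Gamma$ be the limit Cantor set. Let $E$ be the union of $\Gamma$, the sets $\Sigma_k$ and the unit sphere, and let $\Omega$ be the unit ball minus $E$. The measure of $E$ in each ball of the construction is comparable to the $d$-th power of its radius. Since the children are evenly spread on a sphere, \eqref{AR} and \eqref{CS} hold. Also $\sigma(\Gamma)=0$.

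Now take any real uniformly elliptic operator $-\dv A\nabla$; it satisfies \eqref{holder}. Let $X\in\Omega$ lie on a sphere $\partial(\frac12B)$ of generation $k$. Then $\delta(X)\lesssim r/M_k$, so $\omega^X$ gives mass at most $CM_k^{-\alpha}$ to the union of $\Sigma_0,\dots,\Sigma_k$ and the unit sphere. If in addition $X$ lies outside the children of $B$, the maximum principle and the same estimate for later generations give $\omega^X(\Sigma_j)\le CM_j^{-\alpha}$ for all $j>k$. So $\omega^X(\Gamma)\ge1/2$ when $k$ is large. No such operator has an absolutely continuous elliptic measure on this set.

We end with \underline{what is not proved here}. We do not claim that \eqref{WJ} itself is necessary for the existence of a good operator, and we have not identified the exact condition. We have only treated bounded sets. The geometry of Section \ref{S3} is valid in the plane, but the wires of Section \ref{S2} would have to cross, and we do not know whether Theorem \ref{main} holds for $n=2$. Finally, Lemma \ref{two} compares $\sigma$ with a perimeter, so the argument says nothing about poorly connected domains whose boundary has dimension larger than $n-1$.

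\end{document}
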